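\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}
\usepackage{hyperref}

\newcommand{\td}{\mathrm{d}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Rigidity of extremal horizons pierced by cosmic strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, without symmetry assumptions, extremal horizons in four-dimensional Einstein-Maxwell theory whose compact cross-sections have cone angles at most $2\pi$. If the rotation 1-form is bounded and non-zero, the cross-section is a sphere with at most two cone points and belongs to an explicit axisymmetric family. We also extend the intrinsic rigidity theorem to singular cross-sections of any dimension. The bound $2\pi$ is sharp: there are rotating horizons with bounded curvature, cone angles arbitrarily close to $2\pi$ and no Killing vector field. A cosmological constant is allowed throughout.
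\end{abstract}

\maketitle

\section{Introduction}

Black hole uniqueness theorems usually proceed by first producing an axial symmetry and then solving the reduced field equations. For an extremal horizon both steps can be carried out on the horizon alone, because the field equations there close on the intrinsic data~\cite{KL13}. In $(n+2)$-dimensional Einstein-Maxwell theory these data are a Riemannian metric $g$, a vector field $X$, a function $\psi$ and a closed 2-form $B$ on an $n$-dimensional cross-section. They satisfy
\begin{align}
R_{ab}&=\tfrac12X_aX_b-\nabla_{(a}X_{b)}+\lambda g_{ab}+P_{ab}\;, \label{eq_E}\\
(\nabla^a-X^a)B_{ab}&=-(\nabla_b-X_b)\psi\;, \label{eq_M}
\end{align}
where $\lambda\in\mathbb R$ is the cosmological constant and
\begin{equation}
P_{ab}:=2B_{ac}B_b{}^c+\tfrac1n(2\psi^2-|B|^2)g_{ab}\;,\qquad |B|^2:=B_{cd}B^{cd}\;.
\end{equation}
Following~\cite{CKL}, a smooth solution will be called a \emph{quasi-Einstein-Maxwell structure}.

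Intrinsic rigidity is now well understood for smooth compact cross-sections. Dunajski and Lucietti~\cite{DL} proved that a vacuum solution with non-gradient $X$ has a Killing field. Colling, Katona and Lucietti~\cite{CKL} obtained the Einstein-Maxwell version for $n=2$. Together with the axisymmetric analysis of~\cite{LP,KL09} and the static case (see~\cite{KamL}), this leaves only the extremal Kerr-Newman horizons and the solutions with $X=0$. Colling~\cite{Col} then constructed the Killing field in all dimensions, for any matter obeying the null energy condition, and Kami\'nski and Szereszewski~\cite{KS} gave a geometric proof.

Many horizons of interest are not smooth. A cosmic string that meets the horizon produces a cone angle below $2\pi$, and a strut (a string of negative tension) produces an angle above $2\pi$. Accelerating black holes have such singularities. Their extremal horizons were classified by Matejov and Podolsk\'y~\cite{MP1,MP2} under the assumption of axisymmetry. This assumption is not automatic, since a static black hole can carry many strings in non-axisymmetric equilibrium~\cite{FFP}. In this paper we show that rigidity persists in the presence of strings and can be destroyed by an arbitrarily weak strut.

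Our first result holds in all dimensions. We use compact stratified spaces and iterated edge metrics as defined in~\cite{BKMR}. Such a space is connected and is a smooth Riemannian manifold, the \emph{regular set}, away from strata of codimension at least two, along which the metric is asymptotic to a family of cones. Examples are closed manifolds, orbifolds, and manifolds with isolated conical points or with a cone angle along a submanifold of codimension two.

\begin{theorem}\label{thm_K}
Let $(M,g)$ be a compact stratified space of dimension $n\geq2$ with an iterated edge metric whose cone angles in codimension two are at most $2\pi$. Suppose the regular set carries a quasi-Einstein-Maxwell structure with $X$, $\mathcal L_Xg$, $\psi$ and $B$ bounded. Then there is a smooth positive function $\Gamma$ on the regular set, with $\Gamma$, $\Gamma^{-1}$ and $|\nabla\Gamma|$ bounded, such that $K=\Gamma X+\nabla\Gamma$ preserves $g$, $\Gamma$, $X$, $\psi$ and $B$. If $X$ is not a gradient, $K$ is a non-zero Killing field.
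\end{theorem}

For $n=2$ we obtain a classification under weaker hypotheses. No conical structure is assumed, and there is no condition on the Maxwell field or on derivatives of the data. We write $\beta:=\star B$.

\begin{theorem}\label{thm_class}
Let $(M,g_0)$ be a closed, connected, oriented Riemannian surface and $E\subset M$ a closed set of zero logarithmic capacity. Consider a quasi-Einstein-Maxwell structure on $M\setminus E$ with $g=e^{2u}g_0$ such that
\begin{equation}\label{eq_hyp}
\inf u>-\infty\;,\qquad e^{2u}\in L^p(M,g_0)\ \text{ for some }p>1\;,\qquad \sup|X|_g<\infty\;.
\end{equation}
Then one of the following holds.
\begin{enumerate}
\item[(i)] $X=0$, the functions $\psi,\beta$ are constant, and $g$ has constant Gauss curvature $\lambda+\psi^2+\beta^2$.
\item[(ii)] $M=S^2$, the data extend smoothly across all but at most two points of $E$, and
\begin{equation}\label{eq_sol}
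\begin{gathered}
g=\frac{\Gamma}{\mathcal P}\,\td x^2+\frac{\mathcal P}{\Gamma}\,\td\phi^2\;,\qquad
X^\flat=\frac{2b\mathcal P}{\Gamma^2}\,\td\phi-\frac{2x}{\Gamma}\,\td x\;,\qquad
\psi+i\beta=\frac{Q}{(x+ib)^2}\;,\\
\Gamma=x^2+b^2\;,\qquad
\mathcal P=-\tfrac{\lambda}{3}x^4+A(x^2-b^2)+ax-\lambda b^4-|Q|^2\;,
\end{gathered}
\end{equation}
for constants $A,a,b\in\mathbb R$ and $Q\in\mathbb C$. Here $\phi$ has some period $T$, and $x$ ranges between consecutive simple zeros $x_\pm$ of $\mathcal P$, with $\mathcal P>0$ on $(x_-,x_+)$ and $\Gamma>0$ on $[x_-,x_+]$. The cone angles at the two poles are $T|\mathcal P'(x_\pm)|/(2\Gamma(x_\pm))\le2\pi$.
\end{enumerate}
\end{theorem}

Recall that $g$ has a conical singularity of angle $2\pi\alpha>0$ if $g=e^{2\tilde u}|z|^{2\alpha-2}|\td z|^2$ in a holomorphic coordinate $z$, with $\tilde u$ bounded. Any finite collection of these with $\alpha\le1$ satisfies the first two conditions in \eqref{eq_hyp}. The set $E$ may also be infinite, or uncountable. The family \eqref{eq_sol} is the axisymmetric one of~\cite{LP,KL09} without the requirement of smoothness at the poles. Its relation to the extremal Pleba\'nski-Demia\'nski black holes, which include accelerating Kerr-Newman, is worked out in~\cite{MP1,MP2}. Taking $E=\emptyset$ recovers the theorems of~\cite{CKL}.

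Neither the bound on the angles nor the bound on $X$ can be dropped.

\begin{theorem}\label{thm_ex}
For every $\lambda\in\mathbb R$ there are quasi-Einstein-Maxwell structures on $S^2$ with conical singularities, with $\td X^\flat\not\equiv0$, of the following two kinds.
\begin{enumerate}
\item[(a)] For every sufficiently small $\epsilon>0$, one with two cone points, of angles $2\pi(1+\epsilon)$ and $2\pi(1-\epsilon+O(\epsilon^2))$. The curvature and $X,\mathcal L_Xg,\psi,B$ are bounded, $|X|$ tends to zero at the cone points, and $g$ has no non-zero Killing field.
\item[(b)] For every $s\in[1,\infty)$, one with a single cone point, of angle less than $2\pi$, with $\psi,B$ bounded and $|X|\in L^s(S^2,g)$.
\end{enumerate}
In both cases no non-zero vector field, on any open set, preserves both $\psi$ and $\beta$.
\end{theorem}

The proof of Theorem~\ref{thm_K} starts from the divergence identity of~\cite{DL,CKL,Col}. Its flux into the singular set vanishes once $\nabla\Gamma$ is bounded, and we derive this bound from the synthetic Ricci bound of~\cite{BKMR}. For Theorem~\ref{thm_class} we use the holomorphic vector field associated with the horizon equation in~\cite{DKLS,CKL}. We show that it extends across $E$ and that every genuine singularity is a cone point at one of its zeros. The examples of Theorem~\ref{thm_ex} are perturbations of the round horizon. We do not classify horizons with struts, and we do not treat the general matter models of~\cite{Col}.

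\section{Rigidity of singular cross-sections}

Let $(N,g)$ be a connected Riemannian manifold of finite volume, not necessarily complete. We call it \emph{parabolic} if there are $\chi_k\in C_c^\infty(N)$ with $0\le\chi_k\le1$, $\chi_k\to1$ almost everywhere and $\|\nabla\chi_k\|_2\to0$. In that case the following standard substitute for Stokes' theorem holds:
\begin{equation}\label{eq_stokes}
0\le f=\dv Y\;,\quad |Y|\le C(\sqrt f+1)\qquad\Longrightarrow\qquad f=0\;.
\end{equation}
Indeed,
\[
\int\chi_k^2f=-2\int\chi_k\langle\nabla\chi_k,Y\rangle\le\frac12\int\chi_k^2f+2C^2\|\nabla\chi_k\|_2^2+2C\|\nabla\chi_k\|_1\;,
\]
and Fatou's lemma applies.

\begin{proposition}\label{prop_K}
Let $(N,g)$ be parabolic and carry a quasi-Einstein-Maxwell structure with $X,\dv X,\psi,B$ bounded. Let $\Gamma>0$ be smooth, with $\Gamma,\Gamma^{-1},|\nabla\Gamma|$ bounded, and suppose $K=\Gamma X+\nabla\Gamma$ is divergence-free. Then $K$ preserves $g,\Gamma,X,\psi$ and $B$.
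\end{proposition}

\begin{proof}
The local computations are those of~\cite{DL,CKL,Col,CDKL}. We include them in order to exhibit the terms that must be estimated. With $\sigma_{ab}:=\nabla_{(a}K_{b)}$, equation \eqref{eq_E} reads
\[
\sigma_{ab}+\Gamma R_{ab}=\frac{K_aK_b-\nabla_a\Gamma\nabla_b\Gamma}{2\Gamma}+\nabla_a\nabla_b\Gamma+\Gamma(\lambda g_{ab}+P_{ab})\;.
\]
Take the divergence, eliminate $\nabla^aR_{ab}=\frac12\nabla_bR$ using the trace of this equation, and use $\Delta\nabla_b\Gamma=\nabla_b\Delta\Gamma+R_{ab}\nabla^a\Gamma$. On contracting with $K^b$, all terms with negative powers of $\Gamma$ cancel, leaving
\begin{equation}\label{eq_bianchi}
K^b\nabla^a\sigma_{ab}=K(\tfrac12\Delta\Gamma+\lambda\Gamma)+S\;,\qquad S:=K^b\big(\nabla^a(\Gamma P_{ab})-\tfrac12\Gamma\nabla_bP^c{}_c\big)\;.
\end{equation}
Set $\omega:=\iota_KB-\td(\Gamma\psi)$. The Maxwell equation becomes $\nabla^a(\Gamma B_{ab})=\omega_b+\psi K_b$, and its divergence is $\dv\omega=-K(\psi)$. Since $\td B=0$ we have $B^{ac}\nabla_aB_{bc}=\frac14\nabla_b|B|^2$. Writing $m:=\frac1n\Gamma(2\psi^2-|B|^2)$, we find
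\[
S=2\langle\iota_KB,\omega\rangle-\Gamma K(\psi^2)+K(m)=2|\omega|^2+\dv(2\Gamma\psi\,\omega+mK)\;.
\]
Hence \eqref{eq_bianchi} gives
\begin{equation}\label{eq_id}
|\sigma|^2+2|\omega|^2=\nabla^a\Big(K^b\sigma_{ab}-2\Gamma\psi\,\omega_a-(\tfrac12\Delta\Gamma+\lambda\Gamma+m)K_a\Big)\;.
\end{equation}
The quantities $K$, $\Gamma\psi$, $m$ and $\Delta\Gamma=-X(\Gamma)-\Gamma\dv X$ are bounded, so \eqref{eq_stokes} yields $\sigma=0$ and $\omega=0$. Thus $K$ is Killing, $K(\psi)=0$ and $\mathcal L_KB=\td\iota_KB=0$.

Let $y:=K(\log\Gamma)$, which is bounded. Then $Z:=-\mathcal L_KX=\nabla y+yK/\Gamma$. The Lie derivative of the trace of \eqref{eq_E} is $\dv Z=\langle X,Z\rangle$, that is, $\dv(\Gamma Z)=\langle K,Z\rangle$. This reduces to $\dv(\Gamma\nabla y)=y|K|^2/\Gamma$, so
\[
\Gamma|\nabla y|^2+\Gamma^{-1}y^2|K|^2=\dv(\Gamma y\nabla y)\;.
\]
By \eqref{eq_stokes} we have $yK=0$. As $y$ vanishes wherever $K$ does, $y=0$ and $\mathcal L_KX=0$.
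\end{proof}

It remains to construct $\Gamma$, which is where the cone angles enter.

\begin{proof}[Proof of Theorem~\ref{thm_K}]
Let $N$ be the regular set. We use the following facts from~\cite[Section 1]{BKMR}. The set $N$ is connected, balls of small radius $r$ have volume comparable to $r^n$, and $C_c^\infty(N)$ is dense in the Sobolev space $H^1(M)$, which contains the constants. The Laplacian has discrete spectrum, with kernel the constants. In particular $H^1\subset L^2$ is compact and the Poincar\'e inequality holds. Approximating the function $1$ and truncating shows that $N$ is parabolic.

By \eqref{eq_E} the Ricci tensor is bounded on $N$. By~\cite[Theorem A]{BKMR}, a compact stratified space with $\mathrm{Ric}\ge k$ on its regular set and cone angles at most $2\pi$ is an $\mathrm{RCD}(k,n)$ space. The heat kernel $h_t$ therefore satisfies
\[
h_t(x,x')+\sqrt t\,|\nabla_xh_t(x,x')|\le Ct^{-n/2}e^{-d(x,x')^2/Ct}\;,\qquad 0<t\le1\;,
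\]
by~\cite[Theorem 1.2 and Corollary 1.2]{JLZ}. Consequently, for $1\le p\le q\le\infty$ and $0<t\le1$,
\begin{equation}\label{eq_heat}
\|e^{t\Delta}f\|_q+\sqrt t\,\|\nabla e^{t\Delta}f\|_q\le Ct^{-\frac n2(\frac1p-\frac1q)}\|f\|_p\;.
\end{equation}
We will combine this with the formula, valid for $f$ in the domain of $\Delta$,
\begin{equation}\label{eq_duh}
f=e^{\Delta}f-\int_0^1e^{t\Delta}\Delta f\,\td t\;.
\end{equation}

Define $L:H^1\to(H^1)^*$ by $(L\Gamma)(\varphi)=\int\langle\nabla\Gamma+\Gamma X,\nabla\varphi\rangle$. This is a compact perturbation of an isomorphism, so it has index zero. It is not surjective, because $(L\Gamma)(1)=0$. Hence there is $\Gamma\ne0$ with $L\Gamma=0$, and we choose its sign so that $\Gamma^+:=\max(\Gamma,0)\not\equiv0$. It is smooth on $N$, where $\dv K=0$. By density of $C^\infty_c(N)$ it lies in the domain of $\Delta$, and
\begin{equation}\label{eq_Gamma}
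\Delta\Gamma=-X(\Gamma)-\Gamma\dv X\;.
\end{equation}
If $\Gamma,\nabla\Gamma\in L^p$, then \eqref{eq_heat}--\eqref{eq_Gamma} give $\Gamma,\nabla\Gamma\in L^q$ whenever $0\le\frac1p-\frac1q<\frac1n$. Starting at $p=2$, finitely many steps show that $\Gamma$ and $\nabla\Gamma$ are bounded.

For the lower bound let $w:=\log(\Gamma^++\delta)$ with $0<\delta<1$. Testing $L\Gamma=0$ with $(\Gamma^++\delta)^{-1}$ gives $\|\nabla w\|_2\le\|X\|_2$. On a fixed set of positive measure $w$ is bounded independently of $\delta$. The Poincar\'e inequality then bounds $\|w\|_2$ independently of $\delta$, which forces $\Gamma>0$ almost everywhere. Now $w=\log(\Gamma+\delta)$ lies in the domain of $\Delta$, and
\[
\Delta w=-|\nabla w|^2-X(w)-\frac{\Gamma}{\Gamma+\delta}\dv X\le\tfrac14|X|^2+|\dv X|\le C\;.
\]
By \eqref{eq_duh}, \eqref{eq_heat} and positivity of $e^{t\Delta}$, we get $w\ge-C\|w\|_2-C$. Letting $\delta\to0$ shows that $\Gamma^{-1}$ is bounded, and Proposition~\ref{prop_K} applies. Finally, $K\equiv0$ would mean $X=-\nabla\log\Gamma$.
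\end{proof}

\section{Classification in four dimensions}

Let $n=2$ and $F:=\psi+i\beta$, so that $P_{ab}=|F|^2g_{ab}$. In a holomorphic coordinate write $g=e^{2u}|\td z|^2$. This local $u$ differs from the one in \eqref{eq_hyp} by a smooth function. The trace-free part of \eqref{eq_E}, the Maxwell equation and the trace of \eqref{eq_E} are
\begin{equation}\label{eq_2d}
\partial_{\bar z}X^z=\tfrac12X_{\bar z}X^z\;,\qquad \partial_{\bar z}F=X_{\bar z}F\;,\qquad \kappa=\tfrac14|X|^2-\tfrac12\dv X+\lambda+|F|^2\;,
\end{equation}
where $\kappa$ is the Gauss curvature. Let $W$ be a nowhere vanishing solution of $\partial_{\bar z}W=-\frac12X_{\bar z}W$. The first two equations say that
\begin{equation}\label{eq_VQ}
V:=-\tfrac12WX^z\partial_z\;,\qquad Q:=W^2F
\end{equation}
are holomorphic (compare~\cite{DKLS,CKL}). Moreover,
\begin{equation}\label{eq_divX}
\dv X=-\Delta\log|W|^2\;.
\end{equation}
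With $U:=u+\log|W|$, the remaining equations become
\begin{equation}\label{eq_sys}
\partial_{\bar z}W=\tfrac12e^{2u}V^z\;,\qquad
-4\partial_z\partial_{\bar z}U=e^{2u}\left(\frac{e^{2u}|V^z|^2}{|W|^2}+\lambda+\frac{|Q|^2}{|W|^4}\right).
\end{equation}
The first term in the bracket equals $\frac14|X|^2$. Conversely, every solution of \eqref{eq_sys} with $V,Q$ holomorphic and $W$ nowhere zero defines a quasi-Einstein-Maxwell structure through \eqref{eq_VQ}.

A closed set $E$ of zero capacity has measure zero. It is removable for bounded harmonic functions, for superharmonic functions that are bounded below~\cite[Section 3.6]{Ran}, and for square-integrable holomorphic functions~\cite[Section VI]{Car}.

\begin{proposition}\label{prop_rem}
Assume the hypotheses of Theorem~\ref{thm_class}. If $X\equiv0$, then $F$ is constant. Otherwise $M=S^2$, and $W$ can be chosen continuous and nowhere zero on $M$, with $V$ holomorphic on $M$ and $Q$ constant. The data then extend smoothly to the complement of at most two points. Each of these is a zero of $V$, near which $g=e^{2\tilde u}|z|^{2\alpha-2}|\td z|^2$ with $0<\alpha<1$ and $\tilde u$ H\"older continuous.
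\end{proposition}

\begin{proof}
Work in a coordinate disc. Since $|X_{\bar z}|=\frac12e^u|X|\in L^{2p}$, the Cauchy transform gives a H\"older continuous solution $w$ of $\partial_{\bar z}w=-\frac12X_{\bar z}$, smooth off $E$. Take $W=e^w$. As $|X^z|=e^{-u}|X|$ is bounded, $V$ extends holomorphically across $E$.

The function $U$ is locally bounded below, and $e^{2u}(\frac14|X|^2+\lambda)\in L^p$ has a continuous logarithmic potential. Subtracting this potential from $U$ leaves a function that is superharmonic off $E$, by \eqref{eq_sys}, and hence extends superharmonically. Its Riesz measure is locally finite, so $e^{2u}|F|^2$ is locally integrable. Thus $Q$ is locally square-integrable and extends holomorphically. If $X\equiv0$ we may take $W=1$, and $F$ is holomorphic on $M$, hence constant.

Suppose $X\not\equiv0$. On overlapping discs the fields $V$ differ by nowhere vanishing holomorphic factors, so their zeros form a well-defined finite set $\mathcal Z$. The field $X^z=-2V^z/W$ is continuous on $M$ and has positive index at each point of $\mathcal Z$. By the Poincar\'e-Hopf theorem, either $M$ is a torus and $\mathcal Z=\emptyset$, or $M=S^2$ and $\mathcal Z$ has at most two points.

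We now know that the whole right-hand side of the second equation in \eqref{eq_sys} is locally in $L^p$. Its potential is H\"older continuous, and subtracting it from $U$ leaves a function $H$ that is harmonic off $E$ and locally bounded below. Away from $\mathcal Z$,
\[
e^u=\frac{|X|\,|W|}{2|V^z|}
\]
is locally bounded, so $H$ is locally bounded and extends harmonically. There $(U,W)$ is a H\"older continuous weak solution of \eqref{eq_sys}, and it is smooth by elliptic regularity. Near a point $z=0$ of $\mathcal Z$, the function $H$ is therefore harmonic in a punctured disc and bounded below. B\^ocher's theorem shows that $H-(\alpha-1)\log|z|$ is harmonic in the disc for some $\alpha\le1$. Integrability of $e^{2u}$ gives $\alpha>0$. If $\alpha=1$ the data are smooth at this point, as before.

On a torus $X$ would now be smooth and nowhere zero. The trace-free part of \eqref{eq_E} then gives $\dv(X/|X|^2)=-\frac12$, which is impossible on a closed surface (this argument is from~\cite{Jez}; see also~\cite{CKL}). So $M=S^2$. There $\bar\partial$ is surjective onto $(0,1)$-forms of class $L^{2p}$, so $w$ can be chosen globally. Then $V$ and $Q$ are globally holomorphic, and $Q$ is constant.
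\end{proof}

The next estimate holds for every cone angle. It will be used again in Section~\ref{sec_ex}.

\begin{proposition}\label{prop_bdd}
Let $(u,W)$ solve \eqref{eq_sys} in a punctured disc, with $V,Q$ holomorphic in the disc and $V(0)=0$. Suppose $W$, $W^{-1}$ and $\tilde u:=u-(\alpha-1)\log|z|$ are bounded for some $\alpha>0$. Then near $z=0$ we have $|X|=O(|z|^\alpha)$, and $\kappa$ and $\mathcal L_Xg$ are bounded.
\end{proposition}

\begin{proof}
Put $z=e^\zeta$. In the coordinate $\zeta$ the logarithm of the conformal factor is $\hat u=\alpha\re\zeta+\tilde u$, and $V^\zeta=V^z/z$ is bounded with all its derivatives as $\re\zeta\to-\infty$. The system \eqref{eq_sys} gives equations for the bounded functions $W$ and $\tilde u+\log|W|$ with bounded right-hand sides. Interior estimates on unit discs bound both functions uniformly in a H\"older norm. The right-hand sides are then uniformly H\"older, and Schauder estimates bound the first derivatives of $W$ and $\tilde u$. Since $X^\zeta=-2V^\zeta/W$, we obtain $|X|=e^{\hat u}|X^\zeta|=O(|z|^\alpha)$, and
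\[
\dv X=2\re\big(\partial_\zeta X^\zeta+2X^\zeta\partial_\zeta\hat u\big)
\]
is bounded. The bounds on $\kappa$ and $\mathcal L_Xg$ follow from \eqref{eq_2d} and \eqref{eq_E}.
\end{proof}

We can now complete the classification. The argument treats the rotating and static cases together, with or without charge.

\begin{proof}[Proof of Theorem~\ref{thm_class}]
If $X\equiv0$, then (i) follows from Proposition~\ref{prop_rem} and \eqref{eq_2d}. Otherwise $M=S^2$. Near each cone point, H\"older continuity of $\tilde u$ gives
\[
g=(1+O(r^\eta))(\td r^2+\alpha^2r^2\td\theta^2)\;,\qquad r=e^{\tilde u(0)}|z|^\alpha/\alpha\;,\quad\theta=\arg z\;,
\]
for some $\eta>0$. So $g$ is an iterated edge metric. The function $F=Q/W^2$ is bounded, and $\mathcal L_Xg$ is bounded by Proposition~\ref{prop_bdd}. Let $\Gamma$ and $K$ be given by Theorem~\ref{thm_K}.

From $K(\Gamma)=0$ we get $\dv X=-\Delta\log\Gamma$. By \eqref{eq_divX}, the function $\log(\Gamma/|W|^2)$ is bounded and harmonic off the cone points, hence constant. Normalise $\Gamma=|W|^2$ and write $W=x+iy$. Then
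\[
K_{\bar z}=W\partial_{\bar z}\overline W-\overline W\partial_{\bar z}W\;,\qquad K^\flat=2\star(y\,\td x-x\,\td y)\;,
\]
with the convention $\star\td\bar z=i\,\td\bar z$. Thus $\dv K=0$ means $\td x\wedge\td y=0$. By \eqref{eq_sys}, $V=(\nabla W)^{1,0}$, so holomorphicity of $V$ means $\nabla_{\bar z}\nabla_{\bar z}W=0$. Killing's equation $\nabla_{\bar z}K_{\bar z}=0$ then gives $\nabla_{\bar z}\nabla_{\bar z}\overline W=0$. Hence $(\nabla x)^{1,0}$ and $(\nabla y)^{1,0}$ are both holomorphic. If neither vanishes identically, their ratio is meromorphic and real, hence constant. In all cases, after multiplying $W$ by a constant phase, we have $y=b$ constant and $V=(\nabla x)^{1,0}\not\equiv0$.

The Hessian of $x$ is pure trace, so $\xi:=J\nabla x$ is Killing, where $J$ is the complex structure. Since $\xi^{1,0}=iV$, it generates a one-parameter group of M\"obius transformations which fixes the cone points and preserves the finite area measure of $g$. Such a group is conjugate to a group of rotations, as otherwise almost every orbit would converge to a fixed point. Away from the two fixed points $x$ is a strictly monotone radial function, and
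\[
g=\frac{\td x^2}{q(x)}+q(x)\,\td\phi^2\;,\qquad\xi=\partial_\phi\;,\qquad K=2b\,\partial_\phi\;,
\]
with $\phi$ periodic and $q=|\xi|^2$. This gives the expressions for $X^\flat=(K^\flat-\td\Gamma)/\Gamma$ and $F=Q/W^2$ in \eqref{eq_sol}, with $\mathcal P:=\Gamma q$.

The last equation in \eqref{eq_2d} is now
\[
-\tfrac12q''=\frac q\Gamma+\Big(\frac{xq}{\Gamma}\Big)'+\lambda+\frac{|Q|^2}{\Gamma^2}\;,
\]
or equivalently
\[
\Gamma\mathcal P''-2x\mathcal P'+2\mathcal P=-2\lambda\Gamma^2-2|Q|^2\;.
\]
The homogeneous equation has the solutions $x$ and $x^2-b^2$, and $-\frac\lambda3x^4-\lambda b^4-|Q|^2$ is a particular solution. At the poles $\Gamma>0$ and $q\to0$, so the endpoints $x_\pm$ are zeros of $\mathcal P$. They are simple because the poles lie at finite distance. The cone angles are $\frac12T|q'(x_\pm)|$, as stated.
\end{proof}

\begin{cor}
Consider a quasi-Einstein-Maxwell structure with bounded $X$ on a closed, connected, oriented surface with finitely many conical singularities, all of angle less than $2\pi$. If there are at least three of them, or if the genus is positive, then $X=0$.
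\end{cor}

Thus the many-string configurations of~\cite{FFP} have no rotating extremal counterparts with bounded $X$ and positive tensions.

\section{Horizons without symmetry}\label{sec_ex}

Given $\lambda$, fix $Q\neq0$ with $\lambda+|Q|^2>0$. After a constant rescaling of the metric, which can be undone at the end, we may assume $\lambda+|Q|^2=1$. The unit sphere $(S^2,g_0)$ with $W=1$ and $V=0$ is then a solution.

Let $\nu:S^2\to\mathbb R^3$ be the position vector and orient the sphere by $J=\nu\times{}$. For $c\in\mathbb C^3$ the field $V_c:=(\nabla_0(c\cdot\nu))^{1,0}$ is holomorphic, and
\begin{equation}\label{eq_Vc}
2\re V_c=\nabla_0(\re c\cdot\nu)+\nu\times\im c\;.
\end{equation}
Fix points $p_1\ne\pm p_2$ and let $G_j:=\log|\nu-p_j|$, so that $\Delta_0G_j=2\pi\delta_{p_j}-\frac12$. We seek solutions with $V=V_c$ and
\[
g=e^{2u}g_0\;,\qquad u=v+\epsilon_1G_1+\epsilon_2G_2-\log|W|\;.
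\]
For continuous $v$ and continuous, nowhere zero $W$, the cone angles are $2\pi(1+\epsilon_j)$. Away from $p_1,p_2$, the system \eqref{eq_sys} is
\begin{align}
\bar\partial W&=e^{2u}\,\bar\partial(c\cdot\nu)\;,\label{eq_p1}\\
1+\tfrac12(\epsilon_1+\epsilon_2)-\Delta_0v&=e^{2u}\left(\frac{2e^{2u}g_0(V_c,\overline V_c)}{|W|^2}+\lambda+\frac{|Q|^2}{|W|^4}\right).\label{eq_p2}
\end{align}
We write $H^{k,4}$ for the Sobolev space of functions on $(S^2,g_0)$ with $k$ derivatives in $L^4$, and $O_2$ for $O(|c|^2+\epsilon_1^2+\epsilon_2^2)$.

\begin{proposition}\label{prop_LS}
For small $(c,\epsilon_1,\epsilon_2)$ there are $v\in H^{2,4}$ and $W\in H^{1,4}$, depending smoothly on these parameters, with $v=0$ at the origin and $W=1+c\cdot\nu+O_2$. They solve \eqref{eq_p1} and \eqref{eq_p2} if and only if $\Phi(c,\epsilon_1,\epsilon_2)=0$, where $\Phi$ is a smooth $\mathbb R^3$-valued function of the form
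\begin{equation}\label{eq_balance}
\Phi=\re c+\gamma(\epsilon_1p_1+\epsilon_2p_2)+O_2\;,\qquad\gamma:=\frac{3}{4+8|Q|^2}\;.
\end{equation}
\end{proposition}

\begin{proof}
Restrict to $v$ orthogonal to the components of $\nu$, and to $W$ of mean $1$. The spaces $H^{2,4}$ and $H^{1,4}$ embed in $C^0$. For $|\epsilon_j|<\frac18$, the functions $e^{2(\epsilon_1G_1+\epsilon_2G_2)}$ and $e^{4(\epsilon_1G_1+\epsilon_2G_2)}$ depend smoothly on $(\epsilon_1,\epsilon_2)$ as elements of $L^4$. The difference of the two sides of each equation is therefore a smooth map into $L^4$ near the round solution. The linearisations there are
\begin{gather*}
\bar\partial(\dot W-\dot c\cdot\nu)\;,\\
-(\Delta_0+2)\dot v+(2+4|Q|^2)\re\dot W+\sum_j\dot\epsilon_j(\tfrac12-2G_j)\;.
\end{gather*}
On $S^2$, $\bar\partial$ is an isomorphism from $H^{1,4}$ functions of mean zero onto $L^4$ forms of type $(0,1)$. Also $\Delta_0+2$ is an isomorphism from $H^{2,4}$ to $L^4$ on the orthogonal complement of the components of $\nu$. By the implicit function theorem we can solve \eqref{eq_p1}, together with the projection of \eqref{eq_p2} to this complement, for $(v,W)$. The first linearisation gives $W=1+c\cdot\nu+O_2$.

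The remaining condition is obtained by integrating \eqref{eq_p2} against $\nu$. Since $\Delta_0\nu=-2\nu$, we have $\int G_j\nu=-\pi p_j$, and also $\int(\re c\cdot\nu)\nu=\frac{4\pi}3\re c$. The condition is thus
\[
\tfrac{4\pi}{3}(2+4|Q|^2)\re c+2\pi(\epsilon_1p_1+\epsilon_2p_2)+O_2=0\;,
\]
which is \eqref{eq_balance} after division by a constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_ex}]
For (a), let $c_0:=p_1-p_2-i\,p_1\times p_2$. By \eqref{eq_Vc}, $V_{c_0}$ vanishes at $p_1$ and $p_2$. Take $c=\tau c_0$ with $\tau\in\mathbb C$, and $\epsilon_1=\epsilon$. The linear part of $\Phi$ is
\[
(\re\tau)(p_1-p_2)+(\im\tau)\,p_1\times p_2+\gamma(\epsilon p_1+\epsilon_2p_2)\;.
\]
The vectors $p_1-p_2$, $p_1\times p_2$ and $p_2$ are linearly independent. So the implicit function theorem solves $\Phi=0$ with
\[
\tau=-\gamma\epsilon+O(\epsilon^2)\;,\qquad\epsilon_2=-\epsilon+O(\epsilon^2)\;.
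\]
The function $F=Q/W^2$ is bounded, and Proposition~\ref{prop_bdd} gives the other stated bounds.

For (b), take $\epsilon_1=-\epsilon$, $\epsilon_2=0$ and $\im c=\epsilon e$, where $e$ is a unit vector orthogonal to $p_1$. Solving $\Phi=0$ gives $\re c=\gamma\epsilon p_1+O(\epsilon^2)$. The solution is smooth at $p_2$ by elliptic regularity. Near $p_1$ we have $|X|=O(|\nu-p_1|^{-\epsilon})$, and the area density is $O(|\nu-p_1|^{-2\epsilon})$. Hence $|X|\in L^s$ once $(s+2)\epsilon<2$.

In both cases $c=\epsilon c_1+O(\epsilon^2)$, with $\re c_1$ and $\im c_1$ linearly independent. On compact sets avoiding the cone points, elliptic estimates applied to \eqref{eq_p1} and \eqref{eq_p2} show that $v$ and $W-1$ are $O(\epsilon)$ in every $C^k$ norm. It follows that $(W-1)/\epsilon\to c_1\cdot\nu$ smoothly on such sets. Now $X^\flat=-4\re(\bar\partial W/W)$, so $\epsilon^{-1}\td X^\flat$ tends to a non-zero multiple of $\im c_1\cdot\nu$ times the area form. Similarly, $\epsilon^{-2}\td W\wedge\td\overline W$ has a non-zero limit. Thus $\td X^\flat\not\equiv0$ and $\td\psi\wedge\td\beta\not\equiv0$ for small $\epsilon>0$.

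Applying $\partial$ to \eqref{eq_p1} and adjoining \eqref{eq_p2} gives an analytic semilinear elliptic system of second order. So the solution is real analytic away from the cone points~\cite{Mor}. Therefore $\td\psi\wedge\td\beta\ne0$ on a dense open set, and any local vector field preserving $\psi$ and $\beta$ vanishes.

It remains to show that the metric in (a) has no Killing field. Let $Y\ne0$ be a Killing field on $S^2\setminus\{p_1,p_2\}$. The curvature is bounded, so $|\nabla\nabla Y|\le C|Y|$. Every point is joined to a fixed point by a curve of uniformly bounded length, so $|Y|$ is bounded. Hence the holomorphic function $Y^z$ is $O(|z|^{-\epsilon_j})$ near $p_j$, and it extends across $p_j$.

Killing's equation gives $Y(u)=-\frac12\dv_0Y$, which is bounded. Since $u\to\pm\infty$ at $p_j$, no flow line can reach $p_j$ in finite time, so $Y(p_j)=0$. As the area is finite, $Y$ generates the M\"obius rotations about $p_1$ and $p_2$. Its orbits form a family of circles that does not depend on $\epsilon$, and $\kappa$ is constant on each of them.

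On the other hand, by \eqref{eq_2d} and \eqref{eq_divX},
\[
\frac{\kappa-1}{\epsilon}\longrightarrow-(2+4|Q|^2)\re c_1\cdot\nu=\tfrac32(p_1-p_2)\cdot\nu
\]
locally uniformly away from the cone points. Because $p_1\neq\pm p_2$, the point $p_1$ is not a critical point of this limit. The limit is therefore non-constant on some small circle of the family surrounding $p_1$. For small $\epsilon$ the same is true of $\kappa$, which is a contradiction.
\end{proof}

\begin{remark}
For $c=0$, the linear part of \eqref{eq_balance} is the balance condition for weak strings found in~\cite{FFP}. The term $\re c$ plays the role of an acceleration. If $X$ vanishes at two non-antipodal points, balance requires $\epsilon_1+\epsilon_2=0$ at leading order, so one of the two strings must be a strut. This agrees with Theorem~\ref{thm_class}.
\end{remark}

\end{document}
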